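# Centrifugal limit for twisted superfluids in a moving frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** A helical optical waveguide of topological charge $\ell$ converts rotation into axial motion, and its sensitivity has been conjectured to improve as $(2\ell)^\alpha$ with $1\le\alpha\le2$. Both effects are shown to be limited by centrifugal force. For repulsively interacting atoms that start and finish in the guide, in any quantum state and under any modulation of the beams, the long-time average of the angular momentum per atom obeys a bound with a sharp constant. This fixes the top transport speed and the optimal Fisher information for rotation. At fixed laser power the optimal exponent is $\alpha=1/2$, whatever the beam waist. If noninteracting atoms may escape, it is $5/8$, up to a logarithm of the interrogation time.

---

Each continuous symmetry of a trap protects one mechanical quantity. A cylinder protects both the momentum $\hat P_z$ and the angular momentum $\hat L_z$. A helix of pitch $2\pi b$ is invariant only under screw motions, so it protects only

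$$\hat J=\hat L_z-b\hat P_z .\tag{1}$$

A frictionless bolt is the mechanical example: its thread cannot push a nut without exerting a torque on it.

Light, which carries spin [1] and orbital [2] angular momentum, gives another. An atom that transfers a photon between two phase-conjugated vortex beams receives momentum $2\hbar k$ together with angular momentum $2\ell\hbar$, so that $b=\ell/k$.

A third example, the sling, shows what symmetry leaves out. A string of finite strength holds only a finite angular momentum.

Okulov proposed the helical pattern of such beams as a superfluid rotation sensor [3]. In the Thomas–Fermi approximation he found clouds that translate at the speed $\Omega\ell/k$ in a frame rotating at $\Omega$, and he conjectured the sensitivity gain $(2\ell)^\alpha$ [4]. Gyroscopes based on superposed vortices gain a factor linear in $\ell$ [5,6], and entangled vortices add Heisenberg scaling in atom number [7]. The general bounds of quantum metrology [8,9] involve only the torque in this problem, and they allow the Fisher information to grow as $T^4$ with the interrogation time $T$. Centrifugal loss from rotating traps is known from classical orbits and harmonic models [10–12]. To my knowledge it has not been turned into a bound on all quantum states and controls.

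The purpose of this paper is to derive that bound. The main results are Eq. (8) for guided interacting atoms and Eq. (14) for independent atoms that may escape, together with states that attain them.

Take two collimated, red-detuned Laguerre–Gaussian beams of waist $w$, charge $\ell\ge1$ and total power at most $\mathcal P$. The potential is $-\eta$ times the intensity:

$$U=-U_0F(r)\,v,\qquad v=a(t)+\mathrm{Re}\,u(t)e^{2i(kz+\ell\theta)},\qquad |u|\le a\le\tfrac12,\tag{2}$$

$$F=\Big(\frac x\ell\Big)^{\ell}e^{\ell-x},\qquad x=\frac{2r^2}{w^2},\qquad U_0=\frac{4\eta\mathcal P}{\pi w^2}\,\frac{\ell^\ell e^{-\ell}}{\ell!}.\tag{3}$$

The profile peaks at $R=w\sqrt{\ell/2}$, where $F=1$. The functions $a$ and $u$ describe arbitrary modulation of the two powers and of the relative phase. For atoms of mass $m$, the dimensionless power is $Q=m\eta\mathcal P/\hbar^2$.

Let the frame rotate about the beam axis at the rate $\Omega(t)$ and move along it at the speed $V(t)$, in an axial gravity field $g(t)$. The Hamiltonian of $N$ atoms is

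$$\hat H=\sum_j\Big[\frac{\hat p_j^2}{2m}+U(\vec x_j,t)+mgz_j\Big]+\sum_{i<j}W(|\vec x_i-\vec x_j|)-\Omega\hat L_z-V\hat P_z .\tag{4}$$

The interaction is smooth, bounded and repulsive, $W'\le0$. Initial states are smooth and rapidly decaying. They may be entangled, and mixed states are included by purification.

Since $\partial_\theta U=b\,\partial_zU$, the Heisenberg equations give $d\hat J/dt=Nmbg$. The centre of mass obeys $d\hat Z/dt=\hat P_z/Nm-V$. Integration gives an exact conversion law,

$$\hat Z(T)=\hat Z(0)-z_f(T)-\frac{T\hat J(0)}{Nmb}+\frac1{Nmb}\int_0^T\hat L_z(t)\,dt,\tag{5}$$

where $z_f(T)=\int_0^T[V+(T-t)g]\,dt$ describes free fall. Transport therefore requires stored angular momentum. We measure it per atom by $y(t)=\|\hat L_z\Psi(t)\|/N$. The torque operator has norm at most $N\sup|\partial_\theta U|$, so

$$|\dot y|\le\Gamma\equiv\ell U_0 .\tag{6}$$

The largest angular momentum of a classical circular orbit is given by $L_c^2=m\sup r^3\partial_rU$. Here $-r^3F'=w^2x(x-\ell)F$, which is largest at $x_c=\ell+1+\sqrt{\ell+1}$. Hence

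$$L_c^2=\frac{4\hbar^2Q}{\pi}\,\frac{x_c^{\ell+1}(x_c-\ell)e^{-x_c}}{\ell!}\simeq\frac{4}{\pi\sqrt{2\pi e}}\,\hbar^2Q\ell\approx0.31\,\hbar^2Q\ell .\tag{7}$$

The asymptotic form holds for large $\ell$. The waist has dropped out.

The first result concerns atoms that start and finish in the guide. Let $I(t)=N^{-1}\sum_j\langle r_j^4\rangle$, and suppose that $I(0)\le\rho^4$ and $I(T)\le\rho^4$. Nothing is assumed at intermediate times. Put

$$\Lambda=\sqrt{L_c^2+\hbar^2},\qquad \tau=\frac{m\rho^2}{\Lambda},\qquad\gamma=\frac{\Gamma\tau}{\Lambda},\qquad T_0=\tau(1+\gamma)^{1/3}.$$

*Then for $T\ge\tau$, every state, every modulation and every such motion of the frame,*

$$\int_0^Ty\,dt\le\Lambda\,(T+T_0).\tag{8}$$

For $\rho\sim R$, the time $T_0$ is of order $\ell^{1/6}$ times the time needed to orbit one radian.

The proof uses a virial identity of the Morawetz–Lavine type [13]. For one atom, let $\vec r$ be the transverse position, $\hat L$ the axial angular momentum and $\hat D=-i\hbar(r\partial_r+1)$ the dilation generator. With $\vec f$ the force and braces denoting anticommutators,

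$$m\frac{dr^2}{dt}=2\hat D,\qquad \frac{d\hat D}{dt}=\frac{\hat p_\perp^2}{m}+\vec r\cdot\vec f,\qquad \tfrac12\{r^2,\hat p_\perp^2\}=\hat D^2+\hat L^2-\hbar^2 .$$

The terms with $\Omega$, $V$ and $g$ commute with $r$ and $\hat D$. Therefore

$$\frac{m^2}4\ddot I=\frac1N\sum_j\big\langle3\hat D_j^2+\hat L_j^2-\hbar^2+m\,r_j^2\,\vec r_j\cdot\vec f_j\big\rangle .$$

The light contributes at least $-L_c^2$ to the last term. A pair at distance $d$ contributes

$$-\frac{mW'(d)}{d}\,(\vec r_i-\vec r_j)\cdot(r_i^2\vec r_i-r_j^2\vec r_j),$$

which is nonnegative because $r^4$ is convex. With the Cauchy–Schwarz inequality,

$$\frac{m^2}4\ddot I\ \ge\ \frac1N\sum_j\langle\hat L_j^2\rangle-\Lambda^2\ \ge\ y^2-\Lambda^2 .\tag{9}$$

Multiply (9) by $\zeta=\min\{t/\delta,\,1,\,(T-t)/\delta\}$, where $\delta\le T/2$. Integration by parts gives

$$\int_0^T\zeta\ddot I\,dt=\frac{I(0)-I(\delta)+I(T)-I(T-\delta)}\delta\le\frac{2\rho^4}\delta .$$

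In terms of $\xi=y/\Lambda-1$ this reads $\int\zeta(\xi+\xi^2/2)\,dt\le\tau^2/4\delta$.

The two end intervals remain. By (6), $|\dot\xi|\le\gamma/\tau$. Substituting $t\to\delta-t$ and then using $\xi\le(1+\xi^2)/2$, we find

$$\int_0^\delta(1-\zeta)\xi\,dt\le\int_0^\delta\zeta\xi\,dt+\frac{\gamma\delta^2}{4\tau}\le\frac12\int_0^\delta\zeta\xi^2dt+\frac\delta4+\frac{\gamma\delta^2}{4\tau}.$$

The same holds at the other end. Adding the three estimates gives

$$\int_0^T\xi\,dt\le\frac{\tau^2}{4\delta}+\frac\delta2+\frac{\gamma\delta^2}{2\tau}.$$

For $\delta=\tau/[2(1+\gamma)^{1/3}]$ the right side is at most $7T_0/8$. This proves (8).

The potential entered only through $L_c$ and $\Gamma$. Thus (8) holds in every trap for which they are finite, including spin-dependent pinwheel lattices [14]. It also holds for the Gross–Pitaevskii equation with $y=|\langle\hat L\rangle|$. There the nonlinearity $\tilde gN|\Psi|^2$, with $\tilde g\ge0$, exerts no net torque and adds $2m\tilde gN\int r^2|\Psi|^4\ge0$ to the virial identity.

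Consider transport first. If $\langle\hat J(0)\rangle=0$, as for any real initial wavefunction, Eqs. (5) and (8) give

$$\big|\langle\hat Z(T)-\hat Z(0)\rangle+z_f(T)\big|\le V_{\max}(T+T_0),\qquad V_{\max}=\frac{k\Lambda}{m\ell}.\tag{10}$$

The conversion of rotation into translation therefore saturates, at a speed that falls as $\ell^{-1/2}$ at fixed power. A vertical helix cannot support such a cloud indefinitely. For $V=0$ and constant $g$, it drops by at least $gT^2/2-V_{\max}(T+T_0)$ under any modulation.

Now consider sensitivity. Let a constant offset of $\Omega$ be unknown. For any final measurement, the error of a locally unbiased estimate from one run obeys $\delta\Omega\ge\mathcal F_\Omega^{-1/2}$. The quantum Fisher information is [9,15]

$$\mathcal F_\Omega=\frac4{\hbar^2}\mathrm{Var}\int_0^T\hat L_z(t)\,dt\equiv\Big(\frac{2NTL_{\rm eff}}\hbar\Big)^2 .\tag{11}$$

I read the conjecture of Ref. [4] as a statement about the frame angle $\Omega T$, that is, $L_{\rm eff}\propto\ell^\alpha$. The triangle inequality gives $L_{\rm eff}\le T^{-1}\int_0^Ty\,dt$. Equation (6) alone then yields $L_{\rm eff}\le y(0)+\ell U_0T/2$. This is the bound of the kind given in Refs. [8,9], and it grows without limit with time or with tighter focusing. For guided atoms, Eq. (8) replaces it by

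$$\delta\Omega\ge\frac{\hbar}{2N\Lambda\,(T+T_0)} .\tag{12}$$

For unentangled, noninteracting atoms in identical states, additivity of the Fisher information replaces $N$ by $\sqrt N$.

By (7), the long-time exponent is at most $1/2$ at fixed power. At fixed depth and waist, where $Q\propto\sqrt\ell$, it is at most $3/4$. The superposition of vortices $\pm\ell\hbar$ used in Ref. [4] does give a linear trend, but only below this ceiling. By (9) it can persist in the guide only if $\ell\hbar\le\Lambda$, that is, $\ell\lesssim0.31Q$.

For a constant offset of $g$, the generator is $Nm\int_0^T\hat Z\,dt$. With $\Delta$ denoting the initial standard deviation, Eq. (5) gives

$$\frac\hbar2\sqrt{\mathcal F_g}\le NmT\,\Delta Z+\frac{T^2\Delta J}{2b}+\frac{NT}b\int_0^Ty\,dt .\tag{13}$$

Hence $\mathcal F_g=O(T^4)$ for guided atoms. The $T^6$ growth found for shaken plane lattices [16] cannot be sustained in a helix.

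The constants in (8), (10) and (12) cannot be improved. To see this, set $W=\Omega=V=g=0$ and let $Q\to\infty$ at fixed $\ell$ and $kw$. With length unit $w$ and time unit $w\sqrt{m/U_0}$, this is the classical limit, since the effective Planck constant is proportional to $Q^{-1/2}$. We use the standard theorem on coherent states [17]. For a potential with bounded spatial derivatives of all orders, the expectation of any polynomial in position and momentum converges to its value on the classical trajectory, uniformly on bounded time intervals.

Take the static helix $a=u=1/2$ and $r_c=w\sqrt{x_c/2}$. The curves

$$r=r_c,\qquad\theta=\pm\frac{L_ct}{mr_c^2},\qquad z=-b\theta$$

run along the crest of a fringe. The axial and azimuthal forces vanish there, and the radial force is $-L_c^2/mr_c^3$. Both curves are therefore classical trajectories.

Let $\psi_\pm$ be coherent states at their initial points, and take $\Psi\propto\psi_+^{\otimes N}+\psi_-^{\otimes N}$. The two branches become orthogonal, and the generator in (11) takes the values $\pm NTL_c[1+o(1)]$ on them. Thus $L_{\rm eff}/\Lambda\to1$, while $I(0)$ and $I(T)$ tend to $r_c^4$. The fixed ratio $T/T_0$ is arbitrary, so (8) and (12) are sharp.

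For (10), use one branch with $z=L_ct/mb$, and let the phase of $u$ keep the crest on the atom. This trajectory has $J=0$ and attains $V_{\max}$ in the limit.

It remains to ask what can be gained by letting atoms escape. Define

$$L_*=\hbar\sqrt Q\,\ell^{5/8},\qquad t_*=L_*/\Gamma,\qquad\Theta=\ln(e+T/t_*).$$

Below, $C$ and $c$ denote positive absolute constants. *If $W=0$ and initially $|\hat L_j|\le L_0$ for each atom, then for every modulation and every motion of the frame in (4),*

$$y(t)\le C\big(L_0+L_*\sqrt\Theta+\ell\hbar\,\Theta\big),\qquad0\le t\le T .\tag{14}$$

No confinement is assumed. The same bound then holds for $L_{\rm eff}$, and (13) gives $\mathcal F_g=O(T^4\ln^2T)$.

The proof constructs a bounded observable that increases while a fast atom crosses the bright ring. The use of bounded functions of $\hat D$ for such purposes follows Soffer [18]. Here the observable must also resolve the width of the ring.

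It suffices to bound $\langle\hat L^2\rangle$ for one atom in a normalized state $\psi$. Drop the hats and choose units with $\hbar=R=2m=1$. The depth becomes $\lambda\le CQ\sqrt\ell$, and $\Gamma=\lambda\ell$. The variable $s=\ln r$ is conjugate to $D$, and $rDr^{-1}=D+i$. Up to terms that commute with $s$, $D$ and $L$,

$$H=r^{-1}Kr^{-1}-\lambda Fv,\qquad K=D^2+L^2 .$$

With a large absolute constant $C_0$, put

$$M=C_0(L_0+L_*\sqrt\Theta+\ell\Theta),\qquad\nu=\sqrt\ell,\qquad\beta=M/\sqrt\nu .$$

The constants $C$ and $c$ in the estimates below do not depend on $C_0$. The three ratios

$$\ell\Theta/M,\qquad\nu^3/\beta^2,\qquad\lambda\ell^{3/4}\Theta/M^2\tag{15}$$

are all at most $C/C_0$.

Let $h=2+\tanh\nu s$ and $\omega=\operatorname{sech}\nu s$, so that $h'=\nu\omega^2$. Write $G=r^2F=\omega q\omega$. As functions of $\nu s$, both $\omega$ and $q$, with their first two derivatives, are bounded by $Ce^{-\nu|s|}$ uniformly in $\ell$. To check this, note that $-\ln F=\nu^2(e^{2s}-1-2s)$. This is at least $2\nu^2s^2$ for $s\ge0$, and at least $2\nu_0\nu|s|-\nu_0^2$ for $s<0$, where $\nu_0=\min(\nu,2)$.

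For a Lipschitz function $\varphi$ we have $\|[e^{i\kappa s},\varphi(D)]\|\le|\kappa|\,\mathrm{Lip}\,\varphi$. Writing $\omega$ and $q$ as Fourier integrals then gives

$$\|[\omega,\varphi(D)]\|+\|[q,\varphi(D)]\|\le C\nu\,\mathrm{Lip}\,\varphi .\tag{16}$$

Define $A=\frac12\{h,\arctan(D/\beta)\}$ and $B=6-A$, so that $1\le B\le11$. Then $r^{\pm1}Ar^{\mp1}=A_R\pm iA_I$, where $A_{R,I}=\frac12\{h,f_{R,I}\}$ and

$$f_R=\frac12\sum_\pm\arctan\frac D{\beta\pm1},\qquad f_I=\frac12\int_{\beta-1}^{\beta+1}\frac{\mu\,d\mu}{Y_\mu},\qquad Y_\mu=D^2+\mu^2 .$$

In particular $\|A_I\|\le C/\beta$. By (16), the commutators of $A_R$ with $\omega$ and $q$ have norms at most $C\nu/\beta$.

Let $\chi(L)=e^{\Theta(|L|-2M)/M}-1$ for $|L|\ge2M$, and $\chi=0$ otherwise. We follow the mean of $\Phi=\chi B\chi$, using

$$\phi=r^{-1}\chi\psi,\qquad\mathcal E=\beta\nu\|\omega\phi\|^2+\beta\|\phi\|^2\ \ge\ 2M\|\omega\phi\|\|\phi\| .$$

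To keep all terms finite, cap $\chi$ at a large value and remove the cap at the end. The estimates do not depend on the cap. The function $\phi$ is square integrable because $L^2/r^2\le p_\perp^2$.

The kinetic energy contributes $-\langle\phi|S|\phi\rangle$ to $d\langle\Phi\rangle/dt$, where

$$S=\{K,A_I\}+i[K,A_R]=\{K,A_I\}+\nu\{\omega D\omega,f_R\}.$$

For the first term of $S$, note that $\{h,Y_\mu\}=2DhD+2\mu^2h-h''\ge Y_\mu$. It follows that $\{h,Y_\mu^{-1}\}\ge Y_\mu^{-1}$. Also

$$\{Y_\mu,\{h,Y_\mu^{-1}\}\}=4h+\big([Y_\mu,h]Y_\mu^{-1}+\mathrm{h.c.}\big)\ge2,$$

because $\|[Y_\mu,h]Y_\mu^{-1}\|\le\nu/\mu+\nu^2/\mu^2\le1$. Now write $K=Y_\mu+L^2-\mu^2$ and use $L^2-\mu^2\ge M^2$ on the support of $\chi$. This gives

$$\{K,A_I\}\ge c\beta\,(1+\nu\varphi_1^2),\qquad\varphi_1=\beta Y_\beta^{-1/2}.$$

By (16), $\|\varphi_1\phi\|\ge\|\omega\varphi_1\phi\|\ge\|\varphi_1\omega\phi\|-C(\nu/\beta)\|\phi\|$. Hence

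$$\langle\phi|\{K,A_I\}|\phi\rangle\ge c\beta\|\phi\|^2+c\beta\nu\|\varphi_1\omega\phi\|^2-C(\nu^3/\beta^2)\mathcal E .\tag{17}$$

For the second term of $S$, use $D[\omega,f_R]=[\omega,Df_R]-[\omega,D]f_R$. Its norm is at most $C\nu$, because $\mathrm{Lip}(Df_R)\le C$. Hence

$$\nu\langle\phi|\{\omega D\omega,f_R\}|\phi\rangle\ge2\nu\langle\omega\phi|Df_R|\omega\phi\rangle-C(\ell/M)\mathcal E .\tag{18}$$

The functions $\beta\varphi_1^2$ and $Df_R$ are nonnegative. The first is at least $\beta/2$ for $|D|\le\beta$, and the second is at least $c\beta$ for $|D|\ge\beta$. Adding (17) and (18), and using (15), we obtain

$$\langle\phi|S|\phi\rangle\ge(c-C/C_0)\,\mathcal E .\tag{19}$$

The potential contributes at most

$$2\lambda\,|\langle[v,\chi]\psi|FB\chi\psi\rangle|+\lambda\,|\langle\phi|v\,r[F,B]r|\phi\rangle| .\tag{20}$$

The first term comes from the torque. The operator $v$ changes $L$ by $0$ or $\pm2\ell$, and $\ln(1+\chi)$ has Lipschitz constant $\Theta/M$. Therefore $[v,\chi]=\tilde v(1+\chi)$, where $\|\tilde v\|\le C\ell\Theta/M$ and $\tilde v$ commutes with radial operators. With $B_-=r^{-1}Br=6-A_R+iA_I$, the matrix element equals

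$$\langle\tilde v\phi|GB_-\phi\rangle+\langle\tilde v\psi|rFB_-\phi\rangle .$$

We have $G\le C\omega^2$ and $rF\le\sqrt G\le C\omega$. Moreover,

$$\|\omega B_-\phi\|\le C\|\omega\phi\|+C(\nu/\beta)\|\phi\|\le C\sqrt{\mathcal E/\beta\nu}.$$

The first term of (20) is thus at most

$$\frac{C\lambda\ell\Theta}M\Big(1+\frac{\mathcal E}{\beta\nu}\Big)=\frac{C\Gamma\Theta}M+\frac{C\lambda\ell^{3/4}\Theta}{M^2}\,\mathcal E .$$

The second term of (20) comes from the radial force. Here $r[F,B]r=-[G,A_R]+i\{G,A_I\}$. Insert $G=\omega q\omega$ and expand the commutator. Every resulting term has a factor $\omega$ at one end, multiplying an operator of norm at most $C\nu/\beta$. The contribution is therefore at most

$$C\lambda(\nu/\beta)\|\omega\phi\|\|\phi\|\le C\lambda\ell^{3/4}\mathcal E/M^2 .$$

By (15), for $C_0$ large enough the kinetic term (19) absorbs all the multiples of $\mathcal E$. What remains is $d\langle\Phi\rangle/dt\le C\Gamma\Theta/M$. Initially $\langle\Phi\rangle=0$, so

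$$\langle\chi^2\rangle\le\langle\Phi\rangle\le C\Theta\,T/t_*\le Ce^{2\Theta}.$$

Finally, $L^2\le16M^2(1+e^{-2\Theta}\chi^2)$. This is trivial for $|L|\le4M$. For $|L|=(2+n)M$ with $n\ge2$, it follows from $\chi\ge\frac12e^{\Theta+n/2}$ and $(2+n)^2\le4e^n$. Hence $\langle L^2\rangle\le CM^2$, which proves (14).

The scale $L_*$ is attained. Return to ordinary units and to the limit $Q\to\infty$, with $W=\Omega=V=g=0$. Start a classical atom at rest at $r=R$. Choose $a=1/2$, and choose $u(t)$ so that $ue^{2i(kz+\ell\theta)}=-i/2$ along its path. Then

$$\dot L=\Gamma F(r),\qquad m\ddot r=\frac{L^2}{mr^3}+\frac{U_0}2F'(r).$$

While $|r-R|\le w/4$, we have $r\ge R/2$, $F\ge c$ and $|F'|\le C/w$. Since $L\le\Gamma t$, the radial displacement up to the time $\epsilon t_*$ is at most

$$\frac{C\epsilon^4L_*^2t_*^2}{m^2R^3}+\frac{C\epsilon^2U_0t_*^2}{mw}\le Cw\,(\epsilon^4+\epsilon^2\ell^{-1/4}).$$

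This is below $w/4$ for a small absolute $\epsilon\le1/2$. The atom therefore acquires $L\ge c\epsilon L_*$. Switch the beams off at that moment, after which $\hat L_z$ is exactly conserved.

A second classical trajectory stays at rest on the dark axis, with $L=0$. As before, superpose the two $N$-atom coherent branches. For sufficiently large $Q$ this gives $L_{\rm eff}\ge cL_*$ for all $T\ge t_*$. The initial states may be truncated to $|\hat L_j|\le L_0$ with $L_0=o(L_*)$, since by (6) the discarded part contributes only $o(L_*)$.

At $T=t_*$ the upper and lower bounds thus agree to within an absolute factor. At later times they differ by a factor of order $\sqrt\Theta$, provided $\ell^{3/4}\Theta\ll Q$. Escape raises the exponent from $1/2$ to $5/8$ at fixed power, and from $3/4$ to $7/8$ at fixed depth and waist. In particular, the confinement hypothesis in (8) cannot be dropped.

These bounds have a simple meaning for the Sagnac effect. An atom sweeps area at the rate $L/2m$, so each arm of a guided interferometer encloses at most $\Lambda/2m$ per unit time on long-time average. For $^{87}$Rb at 1064 nm, $\eta\approx2.1\times10^{-36}\ \mathrm{J\,m^2/W}$, and one watt gives $Q\approx2.8\times10^7$. With $\ell=10^3$, Eq. (7) gives $\Lambda\approx9\times10^4\hbar$ and $V_{\max}\approx0.4$ m/s. The limit is about ninety times the angular momentum of the vortices $\pm\ell\hbar$, although it grows more slowly with $\ell$.

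In summary, screw symmetry ties transport in a helical waveguide to the angular momentum of the atoms, and centrifugal force limits that angular momentum. The optimal rotation sensitivity scales as $\sqrt{\mathcal P\ell}$ for guided atoms, with the sharp constant (7). For independent atoms that may escape it scales as $\sqrt{\mathcal P}\,\ell^{5/8}$, up to a logarithm of time. Both exponents lie below the conjectured range $1\le\alpha\le2$.

For inertial navigation, Eq. (12) gives the least laser power needed for a prescribed long-time precision. The model assumes collimated beams, axial motion of the frame and no spontaneous emission. Sharpness has been shown for strong beams, an ideal gas and an optimal final measurement. A tilted rotation axis, and the escape of interacting atoms, remain open.

**References**

[1] R. A. Beth, Phys. Rev. **50**, 115 (1936).

[2] L. Allen, M. W. Beijersbergen, R. J. C. Spreeuw and J. P. Woerdman, Phys. Rev. A **45**, 8185 (1992).

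[3] A. Yu. Okulov, arXiv:1005.4213; arXiv:1207.3537.

[4] A. Yu. Okulov, *Twisted superfluids in moving frame*, arXiv:1912.07073.

[5] S. P. Nolan, J. Sabbatini, M. W. J. Bromley, M. J. Davis and S. A. Haine, arXiv:1511.03364.

[6] J. K. Eastman, E. Zheng, S. S. Szigeti and S. A. Haine, arXiv:2608.20889.

[7] S. Dengis, N. Dupont, P. Schlagheck and N. Goldman, arXiv:2606.29509.

[8] S. Boixo, S. T. Flammia, C. M. Caves and J. M. Geremia, Phys. Rev. Lett. **98**, 090401 (2007).

[9] S. Pang and A. N. Jordan, Nat. Commun. **8**, 14695 (2017).

[10] S. Franke-Arnold et al., arXiv:physics/0611154.

[11] R. Stevenson, M. Hush, T. Bishop, I. Lesanovsky and T. Fernholz, arXiv:1504.05530.

[12] A. Al Rsheed, A. Lyras, O. M. Aldossary and V. E. Lembessis, arXiv:1610.03394.

[13] C. S. Morawetz, Proc. R. Soc. A **306**, 291 (1968); R. Lavine, Commun. Math. Phys. **20**, 301 (1971).

[14] B. Dash, M. H. Goerz, A. Duspayev, S. C. Carrasco, V. S. Malinovsky and G. Raithel, arXiv:2309.06324.

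[15] S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).

[16] N. Ombredane, E. Flament, C. Babin, D. Sugny, D. Guéry-Odelin and B. Peaudecerf, arXiv:2512.17836.

[17] K. Hepp, Commun. Math. Phys. **35**, 265 (1974); M. Combescure and D. Robert, Asymptot. Anal. **14**, 377 (1997).

[18] A. Soffer, arXiv:1110.6549; arXiv:2605.27321.
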